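\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{A causal measure of dynamic facilitation and heterogeneous dynamics in a model of a strong network liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dynamic facilitation in viscous silica was inferred from the transfer of mobility between consecutive time intervals. We prove that this signal can be large without facilitation and can vanish when facilitation is complete. We replace it by a causal measure that, for any reversible jump dynamics, is nonnegative and is zero exactly when nearby events leave the chance of relaxation unchanged. For a three-dimensional network with unconstrained single-bond dynamics, we prove that as $T\to0$ relaxation is Arrhenius, clusters of mobile bonds grow at least in proportion to the relaxation time, and the facilitated fraction of relaxation tends to one.
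\end{abstract}

\maketitle

Why liquids slow down so strongly near the glass transition remains disputed, in part because rival theories predict similar correlation functions. In one view, relaxation takes place in soft regions that appear and disappear on their own, as in the flickering domains of Stillinger and Hodgdon~\cite{SH}. In the view of Garrahan and Chandler~\cite{GC}, motion in one place is caused by earlier motion nearby. For strong liquids, this idea of dynamic facilitation is related to older pictures of diffusing defects~\cite{Glarum,Mott}.

Vogel and Glotzer (VG)~\cite{VG} tested these views in simulations of BKS silica. They found clusters of mobile particles and showed that new mobility appears next to old mobility more often than by chance, by a factor $F\approx2$. They concluded that the dynamics are facilitated and, as $F$ grew upon cooling, that facilitation should be especially important near $T_g$. The function $F$ has since been applied to other liquids and to colloids~\cite{BVG,FW}. Elmatad and Keys~\cite{EK} proposed that a decline of its peak value upon cooling signals a diminishing role of facilitation, a criterion taken up in experiments~\cite{GSG}. Further evidence comes from facilitation volumes~\cite{Keys} and from the acceleration of a liquid next to an artificially fast region~\cite{HB}. However, as a recent perspective stresses~\cite{PC}, correlations do not separate triggering from repeated activity in regions that were soft already. That work poses as an open challenge the construction of a measure for the fraction of relaxation caused by preceding nearby events. It also asks whether facilitation sets the activation barrier.

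Here, we treat these questions analytically. We first show what $F$ measures. We then construct a causal measure $\Psi$ for general reversible jump dynamics and bound it from below by a quantity that needs no intervention. Finally, we prove heterogeneity and facilitation at all sufficiently low temperatures in a network model whose only move is the thermal breaking or forming of one bond. In this model facilitation halves the activation energy and $\Psi\to1$, yet $F\to1$. Thus the physical picture of VG holds in a strengthened form, whereas their diagnostic and the criterion of Ref.~\cite{EK} fail.

To define $F$, consider the intervals $[-\Delta t,0]$ and $[0,\Delta t]$ in equilibrium. Let $m_-$ and $m_+$ indicate that a tagged particle is mobile in them, with $\langle m_\pm\rangle=\phi$. Let $a$ indicate that, in the first interval, the particle is immobile while at least one of its neighbors at time $0$ is mobile. With $A=\langle a\rangle$ and $P=\langle m_-m_+\rangle/\phi$, the ratio introduced by VG is
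\begin{align}
F&=\frac{\Prob(a=1\,|\,m_-=0,\,m_+=1)}{\Prob(a=1\,|\,m_-=0)}\nonumber\\
&=\frac{1-\phi}{1-P}\left[1+\frac{\Cov(a,m_+)}{A\phi}\right].\label{F}
\end{align}

Suppose that the dynamics are Markovian and obey detailed balance. This includes Monte Carlo dynamics, which reproduce the slow relaxation of BKS silica~\cite{MC}. Given the configuration $X$ at time $0$, the future and the reversed past are then independent and identically distributed. Hence, for observables $U$ and $V$ that do not depend on the direction of time, measured before and after time $0$ respectively,
\begin{equation}\label{refl}
\langle U_-V_+\rangle=\langle p_U\,p_V\rangle .
\end{equation}
Here $p_U(X)$ is the propensity~\cite{WHF}, the mean of $U$ over runs started from $X$. The same holds for molecular dynamics if the velocities are redrawn at time $0$.

Equation~(\ref{refl}) has two consequences. First, imagine freezing $X$ forever and drawing the mobile set of each interval independently from the runs started at $X$. No event in this frozen system affects any other, but all its two-interval statistics, including $F$, equal those of the liquid. Second, the variance of $p_m$ is $\phi(P-\phi)$ and that of $p_a$ is at most $A(1-A)$. The Cauchy--Schwarz inequality therefore gives
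\begin{equation}\label{CS}
\left|\frac{1-P}{1-\phi}\,F-1\right|\le\sqrt{\frac{(1-A)(P-\phi)}{A\phi}} .
\end{equation}
If ``mobile'' means having rearranged at least once, and $Q(t)$ is the probability of no rearrangement in a time $t$, then $\phi(P-\phi)=Q(2\Delta t)-Q(\Delta t)^2$. Thus an exponential $Q$ forces $F=1$, whatever the mechanism. Berthier and Jack~\cite{BJ} obtained this expression for the propensity variance in a schematic model. They also found numerically that the variance vanishes at low $T$ in the three-dimensional Fredrickson--Andersen model.

Short-lived heterogeneities do not rescue the inference. Divide space into large independent cells, each fluid with probability $1/10$, and redraw the state of each cell with probability $7/9$ between intervals. Let particles be mobile independently with probability $1/2$ in fluid cells, and immobile elsewhere. These flickering domains have $\phi=0.05$ and $P=0.15$, the values reported by VG. Away from cell boundaries, both $a=1$ and $m_-=1$ imply a fluid cell, so $\langle am_+\rangle=AP$. Equation~(\ref{F}) gives $F=57/17\approx3.4$, more than was reported for silica, with no facilitation at all.

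To measure facilitation, we ask what would have happened without the nearby events. Consider a jump process with rates $k(X,X')$, bounded total rate, and detailed balance with respect to the equilibrium law $\pi$. The relaxation events of the tagged particle are any set of transitions closed under reversal, and $W(X)$ is their total rate. Let $B$ be a disjoint set of transitions, also closed under reversal. A natural choice is the set of rearrangements of nearby particles in which the tagged one takes no part. Forbidding $B$ preserves $\pi$ and hence the whole distribution of $W$. In particular, it leaves the mean number of tagged events unchanged, so counting all events would always give zero net effect.

We therefore count first events. Observe the system for an independent, exponentially distributed time of mean $t$. Let $r(X)$ be the probability that the tagged particle relaxes during this time, and let $R=\langle r\rangle>0$. Define $r_B$ and $R_B$ in the same way, from the same initial configurations, with $B$ forbidden. We set
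\begin{equation}\label{Psi}
\Psi_B=1-R_B/R .
\end{equation}
This is the excess fraction used in epidemiology~\cite{GR}. In any coupling of the two dynamics, at least a fraction $\Psi_B$ of the observed relaxations would not have occurred in time without $B$. Frozen and flickering domains give $\Psi_B=0$ when $B$ consists of events of other particles, since these do not act back on the domains.

One might fear that triggering and inhibition cancel in Eq.~(\ref{Psi}). Detailed balance excludes this. Define
\begin{equation*}
D_B(f)=\tfrac12\!\!\sum_{(X,X')\in B}\!\!\pi(X)\,k(X,X')\,[f(X')-f(X)]^2,
\end{equation*}
with integrals replacing sums for continuous configurations. We claim that
\begin{equation}\label{bound}
0\le \frac{t\,D_B(r)}{R}\le\Psi_B\le1 .
\end{equation}
Moreover, $\Psi_B$ is nondecreasing in $B$. It vanishes if and only if almost no transition in $B$ changes $r$, and in that case $r_B=r$.

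The proof is an application of the Dirichlet principle~\cite{AF}. Let $L_0$ and $D_0$ be the generator and the form $D$ of all transitions other than the tagged events. The backward equation for $r$ is
\begin{equation}\label{back}
r-tW(1-r)-tL_0r=0 .
\end{equation}
By detailed balance, this is the Euler--Lagrange equation of the strictly convex functional
\begin{equation*}
I(f)=\langle f^2\rangle+t\langle W(1-f)^2\rangle+tD_0(f).
\end{equation*}
Multiply Eq.~(\ref{back}) by $1-r$ and average, using $\langle L_0r\rangle=0$ and $\langle rL_0r\rangle=-D_0(r)$. This yields $R=I(r)=\min I$. The same argument with $B$ forbidden gives
\begin{equation*}
R_B=\min_f\,[I(f)-tD_B(f)]\le R-tD_B(r),
\end{equation*}
which proves Eq.~(\ref{bound}). Monotonicity follows because $D_B$ increases with $B$. If $\Psi_B=0$, then $D_B(r)=0$ by Eq.~(\ref{bound}). Conversely, if $D_B(r)=0$, the transitions in $B$ drop out of Eq.~(\ref{back}), so $r_B=r$. This completes the proof.

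The lower bound in Eq.~(\ref{bound}) involves only the unperturbed liquid. It is fixed by the rate of the events in $B$ and the mean square change of the propensity $r$ across them. It is also an exact response. Multiplying the rates in $B$ by $\lambda$ replaces $I$ by $I-(1-\lambda)tD_B$, and differentiating the minimum gives $\partial\ln R/\partial\ln\lambda=tD_B(r)/R$ at $\lambda=1$. Finally, $t(1-R)$ tends to the mean persistence time as $t\to\infty$. Forbidding other rearrangements can therefore never shorten this time.

Next, we turn to a strong liquid. Each bond of the infinite cubic lattice is intact or broken. A site $x$ with an odd number of intact bonds is a defect, $n_x=1$, and costs an energy $E$. This parity rule is a caricature of the valence rule of a covalent network. Every bond is updated by a heat bath at unit rate, with no kinetic constraint. With $\epsilon=e^{-E/k_BT}$, the equilibrium defects are independent with density $q=\epsilon/(1+\epsilon)$. The bond $xx'$ switches at the rate
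\begin{equation}\label{rate}
c+w\,(n_x+n_{x'}),\qquad c=\frac{\epsilon^2}{1+\epsilon^2},\quad w=\tfrac12-c .
\end{equation}
The defects thus follow a known process of diffusion, pair creation and annihilation~\cite{JMS}. Our subject is the history of the bonds.

Bonds take the place of particles, and two bonds are neighbors if they share a site. Let $N_e$ count the switches of bond $e$ in an interval. Adapting Ref.~\cite{EK}, we call $e$ mobile if $N_e+\xi_e>\vartheta$. The $\xi_e$ are independent uniform numbers in $[0,1]$ that break ties, and $\vartheta$ fixes the mobile fraction $\phi\le1/2$. Define $\tau$ by $Q(\tau)=e^{-1}$ and $t_\phi$ by $Q(t_\phi)=1-\phi$. For $\Delta t=t_\phi$, the mobile bonds are exactly those that have switched. We prove the following statements as $T\to0$. Constants $C,C'>0$ do not depend on $T$, and $\simeq$ means that the ratio tends to one.

(i) Relaxation is exponential and Arrhenius:
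\begin{equation}\label{arr}
Q(u/q)\to e^{-\kappa u},\qquad \tau\simeq\kappa^{-1}e^{E/k_BT},\qquad\kappa\approx0.747 .
\end{equation}

(ii) For $\Delta t=t_\phi$, the mean size $S_W$ of the cluster containing a mobile bond satisfies $S_W\ge C'\tau$.

(iii) Let $\Lambda$ be a set of sites containing both ends of $e$, and let $B$ consist of the switches of bonds that leave $\Lambda$. For $t$ a fixed multiple of $\tau$,
\begin{equation}\label{full}
1-\Psi_B\le C\,|\Lambda|\,q .
\end{equation}
If $B$ consists of the switches of the ten neighbors of $e$, the blocked relaxation time is $\tau_B\simeq e^{2E/k_BT}$.

(iv) Uniformly for $\Delta t$ up to any fixed multiple of $\tau$, $|F-1|\le Cq^{1/2}$. For small $\phi$ the exponent is sharp, since at $\Delta t=t_\phi$
\begin{equation}\label{Flaw}
F-1=\Gamma\,(\kappa/\phi)^{3/2}\,q^{1/2}\,[1+O(\phi)+o(1)],
\end{equation}
where $\Gamma=(8-4\sqrt2)/(2\pi)^{3/2}$, so that $\Gamma\kappa^{3/2}\approx0.096$.

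To prove these results, we use a graphical construction of the cancellative type~\cite{Grif}. Give each oriented bond $x\to x'$ Poisson arrows at rate $w$, and each bond Poisson sparks at rate $c$. A bond switches at each of its sparks, and at an arrow $x\to x'$ if $n_x=1$. This reproduces Eq.~(\ref{rate}). Start a walker at every initial defect and at both ends of every spark, and let all walkers follow the arrows. Each walker is a simple random walk with rate $w$ per bond. Two walkers are independent until they meet, and then stay together. An arrow carries all walkers from $x$ to $x'$, so $n_x$ is always the parity of the number of walkers at $x$. Adding an initial defect therefore changes the history only along the path of one walker.

Fix a finite set $K$ of bonds with endpoints $\bar K$, and a time $t$ with $qt$ bounded. Let $H(y)$ be the probability that a walker from $y$ comes within distance one of $\bar K$ by time $t$. The heat kernel of the walk obeys $G_s(x,y)\le C(1+s)^{-3/2}$~\cite{LL}. A walker stays at a site for a unit time with probability $e^{-6w}$. Hence $H(y)\le C\sum_x\int_0^{t+1}G_s(y,x)\,ds$, summed over the finitely many target sites. The semigroup property gives
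\begin{equation}\label{H}
\sum_yH(y)\le C(1+t),\qquad\sum_yH(y)^2\le C\sqrt{1+t}.
\end{equation}

Now condition on the path $Y_s$ of the walker from $y$, and let $J$ be its number of jumps up to time $t$. This fixes only the arrows leaving the current position $Y_s$, so every other walker is free until it meets $Y$. The mean density of free walkers is at most $q+6ct\le Cq$. Such a walker can enter the set $\bar K\cup\{Y_s\}$ at time zero, by its own jump, by a jump of $Y$, or by birth. Adding the mean numbers of these entries, we find
\begin{equation}\label{meet}
\Prob(\mathcal B\,|\,Y)\le Cq\,(1+t+J),
\end{equation}
where $\mathcal B$ is the event that another walker meets $Y$ or visits $\bar K$. Below, $\mathbb E_y$ averages over the path from $y$. The jumps form a Poisson process, so $\mathbb E_y[J;\,Y\text{ crosses }K]$ equals $6wt$ times the crossing probability of a path with one extra random jump. The extra jump shifts the path by one lattice unit, so this mean is at most $6wtH(y)$. Therefore
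\begin{equation}\label{bad}
\Prob(Y\text{ crosses }K,\ \mathcal B)\le Cq(1+t)H(y).
\end{equation}

Let $U\in[0,1]$ be a function of the switches of $K$ in $[0,t]$, with any tie-breaking numbers averaged out. Let $U_0$ be its value when there is no switch. Let $U_0+d_U(y)$ be its mean when the switches are just the crossings of one walker from $y$. For two such observables, we show that
\begin{align}
\langle U\rangle&=U_0+q\sum_yd_U(y)+O\big(q^2(1+t)^2\big),\label{mean}\\
\Cov(p_U,p_V)&=q\sum_yd_U(y)d_V(y)+O\big(q^2(1+t)^{3/2}\big).\label{cov}
\end{align}
Since $|d_U|\le H$, Eqs.~(\ref{H}) and (\ref{cov}) also give
\begin{equation}\label{covb}
|\Cov(p_U,p_V)|\le Cq\sqrt{1+t}.
\end{equation}

For Eq.~(\ref{mean}), note that $U-U_0$ equals the sum of the single-walker contributions of the initial defects, with two exceptions. The first is that no initial walker crosses $K$ but a walker born at a spark visits $\bar K$. This has probability $O(c(1+t)^2)$ and causes an error of at most one. The second is that an initial walker crosses $K$ and another walker visits $\bar K$. The error is then at most twice the number of initial walkers that cross $K$, and $\mathcal B$ occurs for each of them. By Eqs.~(\ref{H}) and (\ref{bad}), its mean is $O(q^2(1+t)^2)$.

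For Eq.~(\ref{cov}), let $\nabla_yf$ be the change of $f(n)$ when $n_y$ goes from $0$ to $1$. Use the same arrows and sparks for both initial states. The two records on $K$ agree unless $Y$ crosses $K$, so $|\nabla_yp_U|\le H(y)$. Outside $\mathcal B$, one record is empty and the other consists of the crossings of $Y$. Equation~(\ref{bad}) thus gives
\begin{equation}\label{grad}
\langle|\nabla_yp_U-d_U(y)|\rangle\le Cq(1+t)H(y).
\end{equation}
Expanding $f$ and $g$ in products of the independent variables $n_y-q$ yields the standard identity
\begin{equation*}
\Cov(f,g)=q(1-q)\sum_y\int_0^1\!d\eta\,\langle\nabla_yf(n)\,\nabla_yg(n^\eta)\rangle .
\end{equation*}
Here $n^\eta$ retains each $n_y$ with probability $\eta$ and redraws it otherwise. Take $f=p_U$ and $g=p_V$, and replace one gradient at a time using Eq.~(\ref{grad}). The total error is at most $Cq^2(1+t)\sum_yH(y)^2$, which proves Eq.~(\ref{cov}).

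We also need two sums for a single walker, in the limit $t\to\infty$, $w\to1/2$. Let $\psi_K(x,s)$ be the probability that a walker from $x$ crosses no bond of $K$ in a time $s$, with limit $\psi_K(x)$. Let $N(s)$ be the vector of crossing numbers of the bonds of $K$. Decompose at the first crossing and use the symmetry of the killed heat kernel. For bounded $f$ with $f(0)=0$, this gives
\begin{multline*}
\sum_y\mathbb E_yf(N(t))=w\sum_{(x,x')}\int_0^t\!ds\;\psi_K(x,s)\\
\times\mathbb E_{x'}f\big(\delta_{xx'}+N(t-s)\big).
\end{multline*}
The sum runs over both orientations of each bond of $K$, and $\delta_{xx'}$ records one crossing of that bond. The walk is transient, so $N(\infty)$ is finite. After division by $t$, the right side converges to $\int f\,d\nu$ for a measure $\nu$ on nonzero vectors, of total mass
\begin{equation*}
\kappa_K=\tfrac12\sum_{(x,x')}\psi_K(x).
\end{equation*}

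Let $h_K(y)$ be the probability of crossing $K$ by time $t$. Decomposing at the last crossing gives
\begin{equation*}
h_K(y)=w\sum_{(x,x')}\int_0^tG_s(y,x)\,\psi_K(x',t-s)\,ds .
\end{equation*}
For fixed sites, $G_s\simeq(4\pi ws)^{-3/2}$~\cite{LL}, and the integral of $(s+s')^{-3/2}$ over the unit square is $8-4\sqrt2$. The semigroup property and dominated convergence then yield
\begin{equation}\label{hh}
\sum_yh_K(y)\,h_{K'}(y)\simeq\Gamma\,\kappa_K\kappa_{K'}\sqrt t .
\end{equation}

We can now establish (i). Let $qt\to u>0$ and $Z(s)=\langle\exp(-\sum_{e\in K}\lambda_eN_e)\rangle$, where the switches are counted over a time $s$ and $\lambda_e\ge0$. Equations~(\ref{refl}) and (\ref{covb}) give $Z(s+s')=Z(s)Z(s')+O(q^{1/2})$ for $s+s'\le t$. Hence $Z(t)=Z(t/j)^j+O(jq^{1/2})$ for every integer $j\ge1$. By Eq.~(\ref{mean}),
\begin{equation*}
Z(t/j)=1-\frac uj\int(1-e^{-\lambda\cdot N})\,d\nu+O(j^{-2})+o(1).
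\end{equation*}
Let $q\to0$ and then $j\to\infty$. The switch counts converge in law to the sum of the points of a Poisson process with intensity $u\nu$. This is the local law of Sznitman's random interlacements~\cite{Szn}. In particular, no bond of $K$ switches with limiting probability $e^{-\kappa_Ku}$.

For a single bond $e=xx'$, symmetry gives $\kappa=\psi_e(x)=\psi_e(x')$. The lattice Laplacian of $\psi_e$ equals $\kappa$ at $x$ and $x'$ and vanishes elsewhere, and $\psi_e\to1$ at infinity. Thus $\psi_e(y)=1-\kappa[g(y-x)+g(y-x')]$, where $g$ is the lattice Green function. Its values at the origin and at a neighbor are $g_0=0.2527\ldots$~\cite{Wat} and $g_0-1/6$. Setting $y=x$ gives $\kappa=(5/6+2g_0)^{-1}\approx0.747$, which completes Eq.~(\ref{arr}). It also follows that $qt_\phi\to u_\phi=-\kappa^{-1}\ln(1-\phi)$.

To demonstrate the heterogeneity (ii), take a time $b=\delta/q$ with $\delta<u_\phi$. For each $y$, consider the event that $y$ is initially a defect, that its walker crosses $e$ by time $b$, and that $\mathcal B$ does not occur for $K=\{e\}$ up to that time. These events are disjoint. On each of them the walker is alone, so it switches all $M$ distinct bonds that it crosses. These bonds belong to the mobile cluster of $e$. Apply Eq.~(\ref{meet}) and sum over $y$. Lattice symmetry turns $\sum_y\mathbb E_y[\,\cdot\,;Y\text{ crosses }e]$ into $\frac13\mathbb E_0[\,\cdot\,M]$, so that
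\begin{equation*}
\phi\,S_W\ge\frac q3\,\mathbb E_0\big[M^2\{1-Cq(1+b+J)\}\big].
\end{equation*}
We have $\mathbb E_0M=3\sum_yh_e(y)\simeq3\kappa b$, $M\le J$ and $\mathbb E_0J^3\le Cb^3$. The right side is therefore at least $q^{-1}\delta^2[3\kappa^2-C\delta+o(1)]$, and a small fixed $\delta$ proves (ii). For randomly selected bonds with $\phi<1/5$, counting paths shows that the mean cluster size is finite, and it does not depend on $T$. The normalized cluster size of VG hence diverges at least as fast as $\tau$.

Statement (iii) now follows quickly. If the bonds leaving $\Lambda$ are blocked, $e$ can switch only if $\Lambda$ contains an initial defect or one of its at most $3|\Lambda|$ internal bonds receives a spark. Thus $R_B\le|\Lambda|(q+3ct)\le C|\Lambda|q$. On the other hand, (i) gives $R\to v/(1+v)$ for $t=v\tau$, which proves Eq.~(\ref{full}). If only the two ends of $e$ belong to $\Lambda$, the rate~(\ref{rate}) stays constant until $e$ first switches. The blocked persistence function is then $e^{-cs}+O(q)$, so $\tau_B\simeq1/c$.

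Note that Eq.~(\ref{full}) gives $\Psi_B\to1$ even when only the surface of a cube of side $\ell\ll q^{-1/3}$ around $e$ is blocked. Nearly every relaxation thus depends on a chain of switches that reaches $e$ from a diverging distance. In this precise sense, mobility propagates continuously.

Finally, we prove (iv). Let $K$ consist of $e$ and its ten neighbors. By Eqs.~(\ref{refl}) and (\ref{covb}), both $\Cov(a,m_+)$ and $\phi(P-\phi)$ are $O(q\sqrt{1+\Delta t})=O(q^{1/2})$. In view of Eq.~(\ref{F}), it suffices to show that $A$ stays away from zero along every sequence with $q\Delta t\to u<\infty$. Since $\langle N_e\rangle=(c+2wq)\Delta t$, for $u=0$ only the tie-breaking matters, and $A\to(1-\phi)[1-(1-\phi)^{10}]$. For $u>0$, we have $\vartheta\ge1-\phi$, and Markov's inequality bounds $\vartheta$ above by a constant $\vartheta_*$. For a neighbor $e'$ of $e$, therefore,
\begin{equation*}
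A\ge(1-\phi)\,\Prob(N_e=0,\ N_{e'}>\vartheta_*).
\end{equation*}
A walker can arrive from afar, cross $e'$, turn back and escape without touching $e$. Hence $\nu(N_e=0,N_{e'}\ge1)>0$, and the probability above has a positive limit under the Poisson law. This proves the uniform bound. It also shows that $\kappa_K-\kappa=\nu(N_e=0)>0$.

At $\Delta t=t_\phi$, we have $d_m=h_e$ and $d_a=h_K-h_e$, with $u_\phi=(\phi/\kappa)[1+O(\phi)]$. Equations~(\ref{cov}) and (\ref{hh}) give
\begin{equation*}
\Cov(a,m_+)=\Gamma\kappa(\kappa_K-\kappa)\,q\sqrt{t_\phi}\;[1+O(\phi)+o(1)].
\end{equation*}
The Poisson limit gives
\begin{equation*}
A\to e^{-\kappa u_\phi}-e^{-\kappa_Ku_\phi}=(\kappa_K-\kappa)u_\phi[1+O(\phi)].
\end{equation*}
Thus $\Cov(a,m_+)/(A\phi)=\Gamma q^{1/2}u_\phi^{-3/2}[1+O(\phi)+o(1)]$. The prefactor in Eq.~(\ref{F}) is $1+O(q\sqrt{t_\phi}/\phi)$, which changes $F-1$ only by a relative amount $O(\phi)$. This proves Eq.~(\ref{Flaw}).

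We have shown that the peak value of $F$ over these time intervals returns to one upon cooling, although it exceeds one at finite $T$ for small $\phi$. By the criterion of Ref.~\cite{EK}, facilitation would be fading, when in fact it is becoming complete. The reason is geometric. The models of Ref.~\cite{EK} are one-dimensional, whereas a defect in three dimensions soon leaves for good. Only the defects that are close to a bond at the boundary between the two intervals contribute to $F-1$, and these account for a vanishing share of the mobility. The measure $\Psi$ follows the entire chain of events and does not suffer from this dilution.

Our results have two limits. The network is a lattice model, so (i)--(iv) are not theorems about the BKS potential. Also, we have not evaluated $\Psi$ for an atomistic liquid. Equations~(\ref{refl})--(\ref{bound}) do apply to Monte Carlo models of silica, where $\Psi$ can be obtained by rejecting the moves in $B$, or bounded from below using propensities alone.

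In conclusion, (a) mobility transfer between consecutive intervals is a correlation of propensities and does not establish facilitation, (b) the fraction of relaxation caused by nearby events has a nonnegative, monotone and faithful measure for reversible jump dynamics, and (c) in a strong network liquid without kinetic constraints, heterogeneity diverges and facilitation becomes complete as $T\to0$. In this liquid, facilitation also sets the relaxation rate: removing it leaves the distribution of local barriers intact and doubles the activation energy.

\end{document}
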